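\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\PP}{{\mathbf P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\Qb}{\overline{\Q}_3}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\length}{length}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem{ex}[theo]{Example}

\begin{document}

\title[Quartic threefolds modulo 3]
{Quartic threefolds: stable irrationality by reduction modulo 3}
\author{Claude}
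\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Colliot-Th\'el\`ene and Pirutka that a
very general complex quartic threefold is not universally $CH_0$-trivial and not
stably rational. It uses one $2$-form on one explicit quartic over $\F_3$, whose
singularities need not be resolved. It gives examples over $\Q$, and shows that
the torsion order is divisible by $3$.

\medskip\noindent\textsc{R\'esum\'e.}
Une $2$-forme sur une quartique explicite sur $\F_3$ fournit une preuve courte,
sans d\'esingularisation, du th\'eor\`eme de Colliot-Th\'el\`ene et Pirutka sur
les solides quartiques. On obtient des exemples sur $\Q$, et la divisibilit\'e
par $3$ de l'ordre de torsion.
\end{abstract}

\maketitle

\section*{Introduction}

A smooth quartic $X\subset\PP^4_\C$ is never rational, by the theorem of
Iskovskikh and Manin \cite{IM}. That theorem says nothing about the products
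$X\times\PP^m$. Colliot-Th\'el\`ene and Pirutka
\cite[Th\'eor\`emes 1.17, 1.20, 2.6]{CTP} proved that a very general $X$ is not
universally $CH_0$-trivial, so is neither retract rational nor stably rational,
and that the same holds for some smooth quartics defined over $\overline\Q$.

Their proof extends the degeneration method of Voisin \cite{Voisin}. The special
fibre is a quartic birational to the threefold of Artin and Mumford \cite{AM},
and the obstruction is a Brauer class of order $2$. One has to resolve the
singularities of this quartic and to control the zero-cycles on every fibre of
the resolution.

Other proofs have been found since. The closest to ours is that of Totaro
\cite{Totaro}. He uses Mori's degeneration to reach an inseparable double cover
of a quadric in characteristic $2$, and Koll\'ar's analysis \cite{Kollar} of the
singularities of a general such cover and of the forms on its resolution. He
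concludes with Gros's cycle class and the specialization theorem of \cite{CTP},
and finds an example over $\Q$ with the help of a computer. Schreieder
\cite{SchQ,SchS} avoids explicit resolutions by means of alterations and a
vanishing theorem for unramified cohomology. Nicaise and Shinder \cite{NS} obtain
stable irrationality from the motivic nearby fibre, which relies on weak
factorization. The theorem has recently been extended to quartics of every
dimension \cite{BBPZ,LX}.

In this paper we simply reduce the equation modulo $3$. The special fibre is the
quartic $Y$ with affine equation
\[
y^3=\sum_{i=1}^3(x_i^4+x_i^2),\qquad\text{which carries the form}\qquad
\omega=\frac{dx_1\wedge dx_2}{x_3^3-x_3}.
\]
We give $\omega$ the value $0$ at the singular points and at infinity. A single
substitution, which handles both at once, shows that this convention is
compatible with specialization along curves. Evaluation of $\omega$ then defines
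a homomorphism on the Chow group of zero-cycles of the singular variety $Y$
itself (\S\ref{forms}). It separates the generic point from the constant points,
and the theorem follows (\S\ref{quartics}).

The proof uses no resolution or alteration, no moving lemma, no cycle class or
action of correspondences, and no Hilbert or Chow scheme. Beyond basic algebraic
geometry, the one result quoted without proof is the existence of Fulton's
specialization homomorphism. We also need the trace of a $2$-form. It is
classical, but we construct it in Appendix~\ref{apptrace} by a matrix
computation.

We recover all the statements on quartics recalled in the first paragraph
(Theorem~\ref{main}), with examples over $\Q$ that can be checked by hand
(Example~\ref{example}). The obstruction has order $3$, so the torsion order of a
very general quartic threefold is divisible by $3$. The lower bounds of
\cite{CL,SchT,LS} do not give this factor in degree $4$, and we have not found it
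elsewhere in the literature.

Several ideas are borrowed. The form $\omega$ is an instance of Koll\'ar's forms
on inseparable covers, and their use against universal $CH_0$-triviality is due
to Totaro. That it suffices for the obstruction to vanish over the singular locus
is Schreieder's observation \cite{SchQ}. Huber, Kebekus and Kelly \cite{HKK} test
forms on discrete valuation rings in place of a resolution.
Proposition~\ref{pairing} is modelled on Merkurjev's pairing \cite{Merkurjev};
see \cite{KOY} for the role of transfers and $\PP^1$-invariance on smooth
varieties. The line in Lemma~\ref{constant} and the valuation ring in
Theorem~\ref{adic} are used as in \cite[Lemme 1.5, Th\'eor\`eme 1.12]{CTP}. Our
contribution is the choice of $Y$ and the direct argument that it permits.

\bigskip

Let $X$ be an integral projective variety over a field $k$. We write $\eta_X$ for
its generic point, viewed as a rational point of $X_{k(X)}$. A class in
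$CH_0(X_{k(X)})$ is \emph{constant} if it comes from $CH_0(X)$. The
\emph{torsion order} of $X$ is the order of $[\eta_X]$ modulo constant classes.
One calls $X$ \emph{universally $CH_0$-trivial} if $\deg:CH_0(X_F)\to\Z$ is
bijective for all fields $F\supset k$. A \emph{decomposition of the diagonal} is
a rational equivalence $\Delta_X\sim X\times z+Z$, with $z$ a zero-cycle and $Z$
supported on $D\times X$ for some closed $D\subsetneq X$. One calls $X$
\emph{retract rational} if the identity of some nonempty open subset of $X$
factors through an open subset of a projective space. This holds when $X$ is
\emph{stably rational}, that is, when some $X\times\PP^m$ is rational.

All differentials are absolute: for a ring or scheme $S$ we put
$\Omega^1_S=\Omega^1_{S/\Z}$ and $\Omega^2_S=\bigwedge^2\Omega^1_S$.

\section{Zero-cycles and differential forms in characteristic 3}\label{forms}

Let $Y\subset\PP^4_{\F_3}$ be defined by the reduction of the form
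\[
\Phi=x_0y^3-\sum_{i=1}^3(x_i^4+x_0^2x_i^2)\in\Z[x_0,x_1,x_2,x_3,y].
\]
The quartic $Y$ is geometrically integral. Indeed $x_0$ does not divide
$\sum(x_i^4+x_0^2x_i^2)$, so $\Phi$ is a primitive cubic polynomial in $y$ with
no root in $\overline\F_3(x_0,\dots,x_3)$.

On the chart $x_0=1$, put $g_i=x_i^3-x_i$. Since $3=0$, differentiating the
equation gives
\begin{equation}\label{relation}
g_1\,dx_1+g_2\,dx_2+g_3\,dx_3=0.
\end{equation}
Let $U\subset Y$ be the open subset of this chart where the $g_i$ do not all
vanish. Wedging \eqref{relation} with each $dx_i$ shows that the three forms
\begin{equation}\label{omega}
\frac{dx_2\wedge dx_3}{g_1},\qquad
\frac{dx_3\wedge dx_1}{g_2},\qquad
\frac{dx_1\wedge dx_2}{g_3}
\end{equation}
agree on the overlaps of the open sets $g_i\neq0$. They define
$\omega\in H^0(U,\Omega^2_U)$.

\begin{defi}
Let $E$ be a field of characteristic $3$ and $P\in Y(E)$. The \emph{value}
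$\omega(P)\in\Omega^2_E$ is the pull-back $P^*\omega$ if $P\in U(E)$, and is $0$
otherwise.
\end{defi}

Values are compatible with extensions of the field $E$.

\begin{lem}\label{values}
Let $k$ be a finite field of characteristic $3$. Then $\omega(P)=0$ for all
$P\in Y(k)$, and $\omega(\eta_{Y_k})\neq0$.
\end{lem}

\begin{proof}
The first assertion holds because $\Omega^1_k=0$. Let $F=k(Y)$. The $F$-vector
space $\Omega^1_F=\Omega^1_{F/k}$ is generated by $dx_1,dx_2,dx_3,dy$, subject
only to \eqref{relation}. As $g_3\ne0$ in $F$, it has the basis $dx_1,dx_2,dy$.
Hence $dx_1\wedge dx_2/g_3\neq0$.
\end{proof}

\begin{lem}\label{dvr}
Let $R$ be a discrete valuation ring of characteristic $3$, with fraction field
$E$ and residue field $\kappa$, and let $P\in Y(R)$. Some $\alpha\in\Omega^2_R$
has image $\omega(P_E)$ in $\Omega^2_E$ and image $\omega(P_\kappa)$ in
$\Omega^2_\kappa$.
\end{lem}

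\begin{proof}
If $P_\kappa$ lies in $U$, then $P\in U(R)$ and we take $\alpha=P^*\omega$. If
neither $P_\kappa$ nor $P_E$ lies in $U$, we take $\alpha=0$. So assume that
$P_E=(x_1,x_2,x_3,y)$ lies in $U$ and that $P_\kappa$ does not. Let $v$ be the
valuation.

If all the $x_i$ are in $R$, then so is $y$, by the equation. As $P_\kappa$ is
not in $U$, all the $g_i$ then vanish in $\kappa$, so each $x_i$ reduces to some
$c_i\in\F_3$. In this case we replace $x_i$ by $x_i-c_i$ in \eqref{omega}, which
changes neither $g_i$ nor $dx_i$. In all cases we may therefore assume that
$\min_i v(x_i)\neq0$. The $x_i$ are not all zero, since the $g_i$ are not. By
cyclic symmetry we may assume that the minimum is attained at $t=x_3$.

Then $g_3=t^3-t\ne0$, and $x_1=at$, $x_2=bt$ with $a,b\in R$. Put $s=t^{\pm1}$,
with the sign chosen so that $v(s)>0$. With the same sign,
\begin{align*}
\omega(P_E)=\frac{d(at)\wedge d(bt)}{t^3-t}
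&=\frac{t\,da\wedge db+(b\,da-a\,db)\wedge dt}{t^2-1}\\
&=\frac{\pm s\,da\wedge db+(b\,da-a\,db)\wedge ds}{s^2-1}.
\end{align*}
Since $s^2-1$ is a unit, the last expression defines an element
$\alpha\in\Omega^2_R$. Since $s$ maps to $0$ in $\kappa$, the image of $\alpha$
in $\Omega^2_\kappa$ is $0=\omega(P_\kappa)$.
\end{proof}

To pass from points to zero-cycles we use the trace of $2$-forms. The following
statement is proved in Appendix~\ref{apptrace}.

\begin{prop}\label{trace}
Let $A$ be a commutative ring in which $2$ is invertible, and $B$ a commutative
$A$-algebra that is free of finite rank as a module. There are additive maps
$\Tr_{B/A}:\Omega^2_B\to\Omega^2_A$ with the following properties.

{\rm(a)} They commute with every base change $A\to A'$, and $\Tr_{A/A}$ is the
identity.

{\rm(b)} If $A$ is a field, then
$\Tr_{B/A}(\alpha)=\sum_{\mathfrak q}\length(B_{\mathfrak q})\,
\Tr_{(B/\mathfrak q)/A}(\alpha_{B/\mathfrak q})$,
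where $\mathfrak q$ runs over the maximal ideals of $B$.

{\rm(c)} For finite field extensions $F\subset E\subset E'$ and
$\alpha\in\Omega^2_E$, one has
$\Tr_{E'/F}(\alpha_{E'})=[E':E]\,\Tr_{E/F}(\alpha)$.
\end{prop}

\begin{prop}\label{pairing}
Let $F$ be a field of characteristic $3$. There is a homomorphism
\[
\rho:CH_0(Y_F)\longrightarrow\Omega^2_F
\]
sending the class of each closed point $P$ to $\Tr_{F(P)/F}\,\omega(P)$.
\end{prop}

\begin{proof}
The formula defines $\rho$ on zero-cycles. Let $h:C\to Y_F$ be the normalization
of an integral closed curve, and $\varphi:C\to\PP^1_F$ a finite $F$-morphism. We
must show that $\rho(h_*\varphi^*[0])=\rho(h_*\varphi^*[\infty])$. A closed point
$Q$ of $C$ gives a point of $Y(F(Q))$, whose value we write $\omega(Q)$.

There is a form $\alpha\in H^0(C,\Omega^2_C)$ whose image in $\Omega^2_{F(Q)}$ is
$\omega(Q)$ for every $Q$. If $C^\circ=h^{-1}(U_F)$ is empty, take $\alpha=0$.
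Otherwise start with the pull-back of $\omega$ to $C^\circ$. At each of the
finitely many points $Q\notin C^\circ$, Lemma~\ref{dvr} applied to $\cO_{C,Q}$
gives a germ with the required image, equal to this pull-back at the generic
point. The two forms agree on a small enough punctured neighbourhood of $Q$, so
they glue.

The module $\varphi_*\cO_C$ is free over each of the two standard charts of
$\PP^1_F$. By Proposition~\ref{trace}(a), the traces of $\alpha$ over these
charts glue to a global $2$-form $\beta$ on $\PP^1_F$. Let $c\in\{0,\infty\}$ and
write $\varphi^*[c]=\sum e_Q[Q]$. By (a) and (b), and then by (c), the pull-back
of $\beta$ to $c$ is
\begin{align*}
c^*\beta&=\sum_Q e_Q\Tr_{F(Q)/F}\,\omega(Q)\\
&=\sum_Q e_Q\,[F(Q):F(h(Q))]\,\Tr_{F(h(Q))/F}\,\omega(h(Q))
=\rho(h_*\varphi^*[c]).
\end{align*}
Now $\PP^1_F=\PP^1_{\F_3}\times\Spec F$ gives
$\Omega^1_{\PP^1_F}=(\cO\otimes_F\Omega^1_F)\oplus\cO(-2)$, whence
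\[
\Omega^2_{\PP^1_F}=(\cO\otimes_F\Omega^2_F)\oplus(\cO(-2)\otimes_F\Omega^1_F).
\]
So $\beta$ comes from $\Omega^2_F$, and $c^*\beta$ does not depend on $c$.
\end{proof}

\section{Specialization and complex quartics}\label{quartics}

\begin{lem}\label{constant}
Let $X$ be an integral projective variety of dimension $d>0$ over an
algebraically closed field $k$.

{\rm(i)} If $X$ is universally $CH_0$-trivial, or has a decomposition of the
diagonal, then $[\eta_X]$ is constant.

{\rm(ii)} If $X$ is retract rational, then $[\eta_X]$ is constant.

{\rm(iii)} If there is a dominant rational map $\PP^d_k\dashrightarrow X$ of
degree $n$, then $n[\eta_X]$ is constant.
\end{lem}

\begin{proof}
For (i), compare $\eta_X$ with a $k$-point in the first case. In the second,
restrict the decomposition to the generic fibre of the first projection.

Let $L=k(X)$, and put $n=1$ in case (ii). In both (ii) and (iii) we have an open
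set $V\subset\PP^m_k$, a morphism $\psi:V\to X$, an extension $L'/L$ of degree
$n$, and a point $w\in V(L')$ with $\psi(w)=(\eta_X)_{L'}$. In (ii), $w$ is the
image of $\eta_X$ in $V$; in (iii), it is the generic point of $V$. Choose
$w_0\in V(k)$. As $X$ is proper, the restriction of $\psi$ to the line through
$w$ and $w_0$ extends to a morphism $\PP^1_{L'}\to X_{L'}$. So
$[\eta_X]=[\psi(w_0)]$ in $CH_0(X_{L'})$. Pushing forward to $X_L$ gives
$n[\eta_X]=n[\psi(w_0)]$.
\end{proof}

We use Fulton's specialization homomorphism (\cite[\S4]{Fulton75},
\cite[\S20.3]{Fulton}) in the following form. \emph{Let $R$ be a discrete
valuation ring with fraction field $L$ and residue field $F$, and let
$\mathcal V$ be a proper flat $R$-scheme. There is a homomorphism
$CH_0(\mathcal V_L)\to CH_0(\mathcal V_F)$ that sends $[P_L]$ to $[P_F]$ for
every $P\in\mathcal V(R)$.}

\begin{theo}\label{adic}
Let $G$ be a quartic form over $\Z_3$ with $G\equiv\Phi\pmod 3$, and let
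$X\subset\PP^4_{\Qb}$ be the hypersurface $G=0$. Then $X$ is integral, and every
integer $n$ such that $n[\eta_X]$ is constant is divisible by $3$.
\end{theo}

\begin{proof}
By Gauss's lemma, a factorization of $G$ over a finite extension of $\Q_3$ would
give one of $\Phi$ over $\overline\F_3$. So $X$ is integral. Suppose that
\begin{equation}\label{rel}
n[\eta_X]=\sum_j m_j[P_j],\qquad m_j\in\Z,\quad P_j\in X(\Qb).
\end{equation}
This rational equivalence involves finitely many points, curves and functions.
Hence there is a finite extension $K/\Q_3$ such that the $P_j$ are $K$-rational
and \eqref{rel} holds over the function field $L$ of the $K$-variety $G=0$.

Let $A$ be the ring of integers of $K$, with uniformizer $\pi$ and finite residue
field $k$. The scheme $\cX\subset\PP^4_A$ defined by $G$ is integral and flat
over $A$, with integral special fibre $Y_k$. Let $R$ be its local ring at the
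generic point of $Y_k$. The maximal ideal of $R$ is generated by $\pi$, so $R$ is
a discrete valuation ring, with fraction field $L$ and residue field $F=k(Y)$.

The canonical map $\Spec R\to\cX$ is an $R$-point that extends $\eta_X$ and
reduces to $\eta_{Y_k}$. Each $P_j$ extends to an $A$-point, with reduction
$\overline P_j\in Y(k)$. Specializing \eqref{rel} on $\cX\times_AR$, we get
\[
n[\eta_{Y_k}]=\sum_j m_j[\overline P_j]\quad\text{in } CH_0(Y_F).
\]
Apply the homomorphism $\rho$ of Proposition~\ref{pairing}. By
Lemma~\ref{values}, the right side goes to $0$, and the left side goes to $n$
times a nonzero element of the $\F_3$-vector space $\Omega^2_F$. So $3$ divides
$n$.
\end{proof}

\begin{theo}\label{main}
Let $\PP^{69}$ be the space of quartics in $\PP^4$. Let $X\subset\PP^4_\C$ be a
quartic satisfying one of the following conditions.

{\rm(a)} Its point in $\PP^{69}(\C)$ lies on none of the countably many
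hypersurfaces defined over $\Q$.

{\rm(b)} It is defined by a form with integer coefficients congruent to $\Phi$
modulo $3$.

\noindent Then $X$ is not universally $CH_0$-trivial, has no decomposition of the
diagonal, and is neither retract rational nor stably rational. Any dominant
rational map $\PP^3_\C\dashrightarrow X$ has degree divisible by $3$.

In particular, these conclusions hold for a very general smooth quartic, and for
a Zariski dense set of smooth quartics defined over $\Q$.
\end{theo}

\begin{proof}
The conclusions are invariant under isomorphisms of the ground field. By
Lemma~\ref{constant}, it suffices to find a field isomorphism $\C\simeq\Qb$ that
takes an equation of $X$ to a form $G$ as in Theorem~\ref{adic}. Any embedding
into $\Q_3$ of a finitely generated subfield $K_0\subset\C$ extends to an
isomorphism $\C\simeq\Qb$, since both fields are algebraically closed of
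transcendence degree $2^{\aleph_0}$ over $K_0$. In case (b), take $K_0=\Q$.

In case (a), scale the equation so that the coefficient of $x_0y^3$ is $1$. The
other $69$ coefficients are algebraically independent over $\Q$; let $K_0$ be the
field they generate. Each residue class modulo $3$ in $\Z_3$ is uncountable. So
we can choose, one after another, $69$ algebraically independent elements of
$\Z_3$ congruent to the corresponding coefficients of $\Phi$. They define the
required embedding of $K_0$.

Finally, the singular quartics form a proper closed subset of $\PP^{69}$ defined
over $\Q$. So the quartics in (a) are smooth. The set $\Phi+3\Z^{70}$ is Zariski
dense in $\C^{70}$, so the smooth quartics in (b) are Zariski dense in
$\PP^{69}$.
\end{proof}

\begin{ex}\label{example}
The complex quartic
\[
x_0y^3=3x_0^4+x_0^2(x_1^2+x_2^2+x_3^2)+x_1^4+x_2^4+x_3^4
\]
satisfies (b), so it is not stably rational. It is smooth. At a singular point
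with $x_0=0$, the partial derivatives would give $y=x_1=x_2=x_3=0$. At one with
$x_0=1$, they would give $y=0$ and $x_i^4+x_i^2\in\{0,-1/4\}$ for $i=1,2,3$,
which contradicts the equation.
\end{ex}

\begin{rema}
The proof shows that the torsion order of the smooth quartics in
Theorem~\ref{main} is divisible by $3$. For a very general quartic threefold this
order is also known to be even \cite{SchT} and to divide $24$ \cite{CL}. It is
therefore $6$, $12$ or $24$.
\end{rema}

\appendix
\section{A trace computation}\label{apptrace}

Traces of differential forms are treated in \cite[\S16]{Kunz}. Their expression
by alternating sums of matrix traces goes back, in characteristic zero, to
Ang\'eniol \cite{Angeniol}. For $2$-forms the only denominator is $2$.

\begin{proof}[Proof of Proposition~\ref{trace}]
We define an additive map $\tau_M:\Omega^2_B\to\Omega^2_A$ for every $B$-module
$M$ that is free of finite rank $r$ over $A$, and we put $\Tr_{B/A}=\tau_B$.

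Choose a basis of $M$, and denote an element of $B$ and its matrix by the same
letter. Let $N$ be the $B$-bimodule of $r\times r$ matrices with entries in
$\Omega^1_A$. Matrices of forms are multiplied using the wedge product, and
$[u,b]=ub-bu=-[b,u]$ for $u\in N$ and $b\in B$. Differentiating entries gives a
derivation $\nabla:B\to N$. Put
\[
T(a,b,c)=\tfrac12\tr\bigl(a\,(\nabla b\,\nabla c-\nabla c\,\nabla b)\bigr)
\in\Omega^2_A\qquad(a,b,c\in B).
\]
For any derivation $D:B\to N$ and any $u,w\in N$, we have
\begin{equation}\label{two}
[b,Dc]=[c,Db],\qquad \tr(a\,[u,b]\,w)=\tr(a\,u\,[b,w]).
\end{equation}
The first identity is $D(bc)=D(cb)$. The second follows from $ab=ba$ and
$\tr(auwb)=\tr(bauw)$.

\emph{The Leibniz rule.} Fix $a$, and for $e,b,c\in B$ put
\[
S(e,b,c)=\tr(a\,[\nabla e,b]\,\nabla c)=\tr(a\,\nabla e\,[b,\nabla c]).
\]
By \eqref{two}, $S$ is symmetric in $(e,b)$ and in $(b,c)$, hence in all three
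variables. Substitute the two expressions
\[
\nabla(be)=b\,\nabla e+e\,\nabla b+[\nabla e,b]
=(\nabla e)\,b+(\nabla b)\,e+[b,\nabla e]
\]
in the first and second term of $T(a,be,c)$ respectively. This gives
\[
T(a,be,c)-T(ab,e,c)-T(ae,b,c)=\tfrac12\bigl(S(e,b,c)-S(c,b,e)\bigr)=0.
\]
Thus $T$ is additive in each variable, alternating in the last two, and satisfies
the Leibniz rule in them. These relations present the abelian group
$\Omega^2_B$. So $\tau_M(a\,db\wedge dc)=T(a,b,c)$ is well defined.

\emph{Change of basis.} Replacing each matrix $b$ by $\gamma^{-1}b\gamma$, with
$\gamma\in GL_r(A)$, has the same effect on $T$ as replacing $\nabla$ by the
derivation $\nabla'=\nabla+[\theta,\cdot\,]$, where
$\theta=-(d\gamma)\gamma^{-1}$. By \eqref{two},
\begin{align*}
\tr(a\,\nabla'b\,\nabla'c)-\tr(a\,\nabla b\,\nabla c)
&=\tr(a\,[\theta,b]\,\nabla'c)+\tr(a\,\nabla b\,[\theta,c])\\
&=\tr(a\,\theta\,[b,\nabla'c])+\tr(a\,[c,\nabla b]\,\theta),
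\end{align*}
and this is symmetric in $(b,c)$. So $T$ does not depend on the basis.

\emph{The three properties.} Property (a) is read off from the formula. So is the
fact that, if $B$ acts on $M$ through an $A$-algebra map $B\to B'$, then $\tau_M$
is the composite of $\Omega^2_B\to\Omega^2_{B'}$ with the map $\tau_M$ for $B'$.
If $A$ is a field and $M'\subset M$ is a $B$-submodule, all the matrices are
block triangular in an adapted basis, so $\tau_M=\tau_{M'}+\tau_{M/M'}$. A
composition series of the $B$-module $B$ now gives (b), and an isomorphism of
$E$-modules $E'\simeq E^{[E':E]}$ gives (c).
\end{proof}

\end{document}
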